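# Cyclic rotation Gray codes for all building sets: every nestohedron is Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the forests of any building set can be listed cyclically so that consecutive forests differ by one rotation. Equivalently, every nestohedron of dimension at least two has a Hamilton cycle. This settles Barnette's conjecture on simple polytopes for the class of nestohedra. It extends the Hamilton cycles of Manneville and Pilaud for graph associahedra and the Hamilton paths of Cardinal, Hoang, Merino, Mička and Mütze for chordal nestohedra. For flag nestohedra, which include all graph associahedra, we further show that every edge lies on a Hamilton cycle. The construction fixes one part of a rooted tree and lists the rest recursively, using cyclic codes that can be entered anywhere.

## 1 Introduction.

A *building set* $\mathcal B$ on a finite set $V$ is a family of nonempty subsets, called *tubes*, that contains all singletons and the union of any two intersecting tubes. The connected vertex sets of a graph are an example. The maximal tubes inside a set $X\subseteq V$ partition $X$ and are its *components*.

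A *forest on $X$* is obtained by choosing a root $r$ in each component $C$ and placing a forest on $C-r$ below $r$. If $X$ is a tube, the forest is a *tree*. A *rotation* exchanges the order in which a node and one of its children are chosen. For example, the path on $1,2,3$ has the five trees
$$1(2(3)),\quad 1(3(2)),\quad 3(1(2)),\quad 3(2(1)),\quad 2(1,3).$$
Consecutive trees differ by a rotation, as do the last and the first. Such a listing is a *cyclic rotation Gray code*; see [14] for background on Gray codes.

Forests and rotations are the vertices and edges of a simple polytope, the *nestohedron* of $\mathcal B$ [7, 16, 18]. Nestohedra include simplices, cubes, permutohedra and associahedra. Those arising from graphs are the *graph associahedra*. They form a small part of the class: the singletons together with any upward closed family form a building set, so the number of building sets is doubly exponential in $|V|$.

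Barnette conjectured that every simple 4-polytope is Hamiltonian [8]. This conjecture and its extension to all dimensions $d\ge4$ remain open [15, Conjecture 1.11]. (They are distinct from his conjecture on cubic bipartite planar graphs.)

Lucas [12] proved that associahedra are Hamiltonian. Manneville and Pilaud [13] extended this to all graph associahedra. They carried several of their diameter results over to nestohedra, but not their Hamiltonicity theorem. Hamilton paths can be generated greedily for chordal graph associahedra [4] and for chordal nestohedra [3]. Recently, Backman, Hoang and Poliakova [1] found Hamilton cycles in a different generalization, the 2-associahedra. These results leave the following question open:

- Is every nestohedron of dimension at least two Hamiltonian?

We answer this question affirmatively (Theorem 3.2). A tube *splits* if it is a disjoint union of two tubes, and $\mathcal B$ is *flag* if every non-singleton tube splits. Building sets of graphs are flag. For flag building sets we show that any one rotation can be prescribed (Theorem 2.11).

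Our starting point is the pivot Gray code of Liu, Wong, Lam and Im [11] for spanning trees of complete graphs. They fix the first levels of a rooted tree and list the remaining levels recursively. A change in the fixed part leaves the rest in an uncontrolled state, so their inner codes must be able to start anywhere. We follow the same principle, but we fix the set of descendants of one element, and our inner cycles can pass through any given edge. Joining such cycles along 4-cycles is classical [5, 10] and is also used in [13]. The only computer-assisted ingredient is a theorem of Holton and McKay [9].

Section 2 treats flag building sets, Section 3 reduces the general case to them, and Section 4 contains final remarks.

## 2 Rotation Gray codes for flag building sets.

We first collect some tools and settle dimension three. We then partition the trees into blocks, join the blocks into one cycle, and show that a suitable partition exists.

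### 2.1 Faces, modules and tours.

Let $F(X)$ be the rotation graph of the forests on $X$. A forest *contains* a tube $S$ if $S$ is the descendant set of one of its nodes, where a node is its own descendant. For a forest $T$ on $X-r$, let $r\cdot T$ be the forest on $X$ in which $r$ is a root and whose remainder is $T$. If $r,s$ lie in one component, the edge between $r\cdot s\cdot T$ and $s\cdot r\cdot T$ is a *root rotation*. We use two standard facts [16, 18].

**(P1)** $F(X)$ is the graph of a simple polytope whose dimension is $|X|$ minus the number of components. It is the Cartesian product of the graphs of the components. The forests in which $y$ is a root form a face $F_y(X)\cong F(X-y)$. If $X$ is a tube, these faces are pairwise disjoint.

**(P2)** If $S\subsetneq V$ are tubes, the trees containing $S$ form a facet $F(S)\times F(V/S)$. Here $V/S$ is the building set on $V\setminus S$ whose tubes are the nonempty sets $A$ with $A\in\mathcal B$ or $A\cup S\in\mathcal B$. A tube $S'\supsetneq S$ corresponds to $S'\setminus S$.

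We also need the following terms.

- A *pair* is a tube of size two, and its elements are *neighbors*. Rotating them in a forest that contains the pair is a *flip*.
- A set is *discrete* if all its components are singletons.
- An element $y$ of a tube $X$ is a *center* if $X-y$ is discrete, and a *tip* if $X-y$ is a tube.
- A subtube $M$ of $X$ is a *module* if every subtube of $X$ meeting $M$ contains $M$ or is contained in $M$. The tube $X$ is *prime* if it has no module with $1<|M|<|X|$.

Let $M$ be a module of $X$. In any tree on $X$, the first element $r$ chosen from $M$ has the components of $M-r$ as subtrees. This gives:

**(P3)** $F(X)\cong F(M)\times F(X_M)$, where $X_M$ is obtained by collapsing $M$ to one element.

**Lemma 2.1.** *Let $M$ be a maximal proper subtube of a tube $X$, let $Y=X\setminus M$, and let $N$ be a minimal subtube of $X$ containing $Y$. If $N$ is a singleton or splits, then $Y$ is a module of $X$. Consequently, in a flag building set:*

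(a) *a non-singleton tube with center $x$ has a tip other than $x$;*

(b) *in a prime tube of size at least three, every proper subtube misses a tip, so there are at least two tips;*

(c) *the building sets $V/S$ and $X_M$ are flag.*

*Proof.* A subtube meeting both $M$ and $Y$ contains $Y$, by maximality of $M$. If $N=N_1\sqcup N_2$, minimality implies that both parts meet $Y$ and neither contains $Y$. So neither meets $M$. Thus $N=Y$, and $Y$ is a module.

For (a), take $M\ni x$. Then $Y$ is a tube avoiding $x$, hence a singleton. For (b), every such $Y$ is a singleton.

For (c), let $A\notin\mathcal B$ be a tube of $V/S$. Take a maximal proper subtube $M\supseteq S$ of $A\cup S$. Then $M\setminus S$ and $A\setminus M$ split $A$. Finally, a split of a tube properly containing a module keeps the module inside one part. ∎

For the rest of Section 2, $\mathcal B$ is flag. Then every non-singleton tube contains a pair, and every two-dimensional $F(X)$ is a polygon with at least four sides.

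A *tour* of a graph is a Hamilton cycle or, for $K_2$, the edge taken twice. The two copies count as different edges of the tour. In a simple polytope, only one edge at each vertex of a facet leaves that facet. Hence:

**(P4)** In dimension at least two, the edges of a tour that lie in a facet cover all vertices of the facet. If the facet has dimension at least two, there are at least two such edges.

Suppose two disjoint tours contain opposite sides $f,f'$ of a 4-cycle. We *splice* them along $f$ by replacing $f,f'$ with the other two sides.

**Lemma 2.2.** *Suppose $g_i$ lies on a tour of $G_i$ for $i=1,2$. Then any copy of $g_1$ and any copy of $g_2$ in $G_1\times G_2$ lie on a common Hamilton cycle.*

*Proof.* This is clear for $K_2\times K_2$. Otherwise assume that the tour $H$ of $G_1$ has at least three vertices. Take a Hamilton path of $G_2$ through $g_2$, and splice the copies of $H$ along it, alternating between two edges of $H$ other than $g_1$. At the step $g_2$, use an edge incident with the vertex of $G_1$ that carries the required copy of $g_2$. ∎

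In a prism over a polygon, call the edges between the two layers *rungs*. Deleting one side of the polygon determines a Hamilton cycle, the *ladder*. It consists of both copies of all other sides and the two rungs at the deleted side. In particular, any two edges that are not both rungs lie on a common ladder.

### 2.2 Dimension three.

Let $X=\{r,s,t,w\}$ be a tube. If $s,t$ lie in one component of $X-r$, write $[r;s,t]$ for the edge between $r\cdot s\cdot t\cdot w$ and $r\cdot t\cdot s\cdot w$. Every edge of $F(X)$ is of this form, a flip, or a root rotation. We call $X$ a *star* if its tubes are those of the graph $K_{1,3}$.

**Lemma 2.3.** *Let $F(X)$ have dimension three. Then every edge lies on a Hamilton cycle. Two consecutive edges of a facet lie on a common Hamilton cycle, except possibly when $X$ has a star component with center $s$, the facet is the square of forests containing a given pair, and $s$ is a leaf at the common vertex.*

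*Proof.* The graph is cubic. So it suffices to show that every edge is avoided by some Hamilton cycle, except possibly the three edges $[a;b,c]$ of a star with leaves $a,b,c$.

*At most 14 vertices.* We use the fragment argument of Tutte and Bosák [17, 2]. Suppose an edge $ab$ lies on every Hamilton cycle. In the pentagonal prism, take two non-consecutive rungs; no Hamilton cycle contains both. Replace one endpoint of each by a copy of $F(X)-a$, with the rung playing the role of $ab$. The result is a 3-connected cubic planar graph with at most 34 vertices. A Hamilton cycle in it would cross each copy once and use both rungs, so it has none. This contradicts the theorem that all 3-connected cubic planar graphs with at most 36 vertices are Hamiltonian [9].

*At least 16 vertices.* If $X$ has two non-singleton components, then $F(X)$ has at most 12 vertices. So we may assume that $X$ is a tube of size four. With $\alpha$ pairs and $\beta$ tubes of size three, $F(X)$ has $4+2(\alpha+\beta)$ vertices. Thus $\alpha+\beta\ge6$. Since $\alpha\ge4$ forces $\beta\ge3$, we always have $\beta\ge3$.

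Start with the tours of the faces $F_r(X)$. To *switch* on a polygon, delete its edges lying in these faces and add its root rotations. We use two kinds of polygon:

- $Q(\pi)$ is the square of trees containing the pair $\pi$. It joins $F_r$ and $F_s$, where $\{r,s\}=X\setminus\pi$.
- $L(w)$ is the facet in which $w$ is a leaf. It consists of three root rotations and those edges $[r;s,t]$ with $\{r,s,t\}=X-w$ that exist.

Suppose $\beta=4$. For each $w$ and each pair $\pi\subseteq X-w$, switching on the hexagon $L(w)$ and on $Q(\pi)$ gives a Hamilton cycle. It avoids the edges $[r;s,t]$ of $L(w)$ and both flips of $\pi$. A root rotation of $r,s$ in which a third element $t$ is not a leaf is avoided by taking $w=t$. Any other root rotation of $r,s$ is avoided by taking $w=r$.

Suppose $\beta=3$ and $X-s$ has components $\{u,v\}$ and $\{t\}$. The pairs are among $uv,su,sv,st$. As $\alpha\ge3$, we may assume $su$ is a pair. Each row below gives a Hamilton cycle, and together the rows account for all edges. In the third row the tour of $F_s$ is not used, because each of the two pentagons passes through one of its two vertices.

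| Switch on | Edges avoided |
|---|---|
| $L(s)$, $Q(uv)$ | edges $[\cdot\,;\cdot,\cdot]$ of $L(s)$; the flip of $uv$ in $F_t$; root rotations of $s,u$ and of $s,v$ |
| $L(t)$, $Q(\pi)$ with $t\notin\pi$ | $[u;s,v]$ and $[v;s,u]$; if $\pi=uv$, root rotations of $t,u$ and of $t,v$; otherwise, flips of $\pi$ and root rotations of $s,t$ |
| $L(u)$, $L(v)$ | edges $[\cdot\,;\cdot,\cdot]$ of $L(u)$ and $L(v)$; the edge $F_s$; root rotations of $u,v$ |
| $Q(uv)$, $Q(su)$, $Q(st)$, if $st$ is a pair | flips of $st$ |

In the remaining case $X$ is a star with center $s$ and leaves $a,b,c$. Switch on the pentagon $L(c)$, which passes through the vertex $F_s$, and on $Q(sa)$. The resulting Hamilton cycle avoids $[a;s,b]$, the flips of $sa$, and the root rotations of $s,c$ and of $a,c$. Permuting $a,b,c$ completes the proof. ∎

### 2.3 Blocks and levels.

Until Theorem 2.11, let $V$ be a prime tube of size $n\ge5$. Assume inductively that every edge lies on a tour for all flag building sets on fewer elements.

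Fix $x\in V$. For a tube $S\ni x$, the *block* $B(S)$ consists of the trees in which $x$ has descendant set $S$. Its *level* is $|V\setminus S|$. The blocks partition the trees, and only rotations involving $x$ lead from one block to another. By (P1) and (P2),
$$B(S)\cong F(S-x)\times F(V/S),$$
where the second factor is a point at levels zero and one. Edges in the direction of the second factor are *upper* edges. By induction and Lemma 2.2, every edge of a block lies on a tour of that block.

Blocks can be spliced in two directions.

*Downward.* Let $f$ be an edge of $B(S)$ such that $y$ is a child of $x$ at both ends. Rotating $x$ and $y$ at both ends gives an edge $f'$ of $B(S^\circ)$, where $S^\circ$ is the component of $x$ in $S-y$. The edges $f,f'$ are opposite sides of a 4-cycle. At both ends of $f'$, the parent of $x$ has descendant set $S$.

*Upward.* Say that $S'$ *covers* $S$ if $S$ is a maximal proper subtube of the tube $S'$. The trees of $B(S)$ that contain $S'$ form the *exit* $\Phi$ from $S$ to $S'$. By Lemma 2.1, $Y=S'\setminus S$ is a tube, and
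$$\Phi\cong F(S-x)\times F(Y)\times F(V/S').$$
The parent of $x$ is the root of the tree on $Y$. Rotating $x$ with its parent defines an injection $\varphi:\Phi\to B(S')$. This map preserves edges. That is clear for edges keeping the root of $Y$. A root rotation of $Y$ becomes a root rotation of $S'-x$, because $Y$ lies in one component of $S'-x$. So $f$ and $\varphi(f)$ are opposite sides of a 4-cycle for every edge $f$ of $\Phi$.

By Lemma 2.1(b), $V$ covers only tubes of level one, and there the exit is the whole block. At level at least two, the exits are facets of the block. They are pairwise disjoint, since two covers of $S$ intersect and are not nested.

An edge is *critical* if it forms an entire exit of a block of level at least two. That block is then a polygon. Entering a block along a critical edge would use up an exit, and the next lemma lets us avoid this.

**Lemma 2.4.** *Let $B(S)$ have level at least two and dimension at least two, and let $g$ be an edge of it. There is a tour $H$ through $g$ such that every exit $\Phi\neq g$, leading to $S'$ say, satisfies one of the following:*

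(i) *$H$ has an edge $f\ne g$ in $\Phi$ such that $\varphi(f)$ is not critical;*

(ii) *$H$ contains a matching in $\Phi$, not using $g$, whose image is a perfect matching of $B(S')$ by critical edges.*

*Proof.* Call an edge of $\Phi$ *marked* if its image is critical. If no edge is marked, then every tour satisfies (i), by (P4).

Suppose some edge is marked. The image $\varphi(\Phi)$ has the form $\Psi\times F(V/S')$, and a critical edge spans the whole factor $F(S'-x)$. Hence $\varphi(\Phi)=B(S')$. So $\Phi$ is a polygon and $B(S)$ has dimension three. The marked edges form a matching.

If (i) fails for a tour, then by (P4) its marked edges cover every vertex of $\Phi$, except possibly the ends of $g$ when $g\subseteq\Phi$. If $g\not\subseteq\Phi$, this gives (ii). It also gives (ii) if both edges of $\Phi$ adjacent to $g$ are marked, since they are needed to cover their far ends.

It remains to consider the one exit containing $g$, when $g$ has an unmarked adjacent edge $h$ in it. Choose a tour through $g$ and $h$ by Lemma 2.3.

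In the exceptional case of that lemma, $V/S$ is a star, $Y$ is a pair, and only the two flips of $Y$ can be marked. If $g$ is a flip, take $h$ at the end where the center of the star is not a leaf. Otherwise the edge opposite $g$ is unmarked. Any tour through $g$ failing (i) then contains both flips, both marked, and satisfies (ii). ∎

At levels zero and one there are no upper edges, so we need another way to move downward. Call an edge of $F(X)$ *stiff* if $X$ is a tube of size three containing exactly one pair and the edge is the flip of that pair. In this case $F(X)$ is a square whose other three edges are root rotations.

**Lemma 2.5.** *Let $X\subsetneq V$ with $|X|\ge3$, and let $g$ be an edge of $F(X)$ that is not stiff. Some tour contains $g$ and a second edge $f$ that lies in a face $F_y(X)$ and is not stiff in $F(X-y)$. If an element $q$ is given with $F_q(X)$ of codimension at least two, we can take $y\ne q$.*

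*Proof.* If $\{y\}$ is a component, then $F_y(X)=F(X)$ and any tour through $g$ has a suitable edge. Assume there is no singleton component.

If $X$ has several components, let $g$ act in the component $D$. Choose $f$ acting in another component, at a forest where $D$ has a root $y\neq q$. Apply Lemma 2.2. Since $X-y$ is not a tube, $f$ is not stiff.

Now let $X$ be a tube. If $|X|=3$, the polygon $F(X)$ contains a flip other than $g$, and we take it as $f$.

If $|X|\ge4$ and $X$ has a tip $y$, then (P4) supplies an edge $f\ne g$ in the facet $F_y(X)$. We can only be forced to take a stiff edge when $|X|=4$, this facet is a square, and $g$ is one of its other edges. Then $X$ is not a star, and Lemma 2.3 gives a tour through $g$ and an adjacent non-stiff edge of the square.

If $X$ has no tip, the complements $N_1,N_2$ of two maximal proper subtubes are disjoint non-singleton modules, by Lemma 2.1. We may assume that $g$ does not act in the factor $F(N_1)$. Choose $f$ in that factor, at a tree with root $y\in N_2-q$, and apply (P3) and Lemma 2.2. Again $X-y$ is not a tube. ∎

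### 2.4 Gray code construction.

A tip $q\ne x$ of $V$ is *regular* for $x$ if $V-q$ covers a tube $S\ni x$ whose block has dimension at least two. Otherwise $q$ is *irregular*. This means that every maximal proper subtube of $V-q$ containing $x$ has size $n-2$ and center $x$.

The element $x$ is *obstructed* if $V-q-x$ is not a tube for some irregular tip $q$. It is *good* if it is unobstructed and has a regular tip, and *bad* otherwise.

If $V-q-x$ is discrete for a tip $q\neq x$, then $q$ is irregular by Lemma 2.1, and $x$ is obstructed. So when $x$ is unobstructed, every block has at least two vertices.

**Lemma 2.6.** *An edge $e$ of $F(V)$ lies on a Hamilton cycle in each of the following cases:*

(a) *$x$ is unobstructed and $e$ lies in $B(V)$;*

(b) *$x$ is good and $e$ lies in a block;*

(c) *$x$ is good, $e$ rotates $x$ with a child $y$ in a tree $T\in B(S)$, and at least one of the following holds: $S$ has level at least two, $S-x-y$ is not discrete, or $S$ has two centers.*

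*Proof.* We grow a cycle by splicing in one block at a time. A block enters with a tour through one *prescribed* edge, normally the edge along which it is spliced. We choose this tour by Lemma 2.4 whenever that lemma applies. After a start that depends on $e$, we descend to $B(\{x\})$ and then ascend through all remaining blocks.

**Descent.** Let $B(S)$, with $S\ne\{x\}$, be the latest block, and let $g$ be its prescribed edge.

At level at least two, the tour has at least two edges leaving any given exit. These are upper edges and lie in no exit. Choose one of them, $f\ne g$, and any child $y$ of $x$. At level zero or one, choose the tour, $f$ and $y$ by Lemma 2.5.

Splice in $B(S^\circ)$ along $f$ and repeat. The tubes strictly decrease, so the descent reaches $B(\{x\})$. If it passes from level zero to level one, the new prescribed edge is not stiff, so Lemma 2.5 applies again.

**Start.** There are four cases.

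*Case 1: $e$ lies in a block and is not critical, and if the level is one, then $e$ is neither stiff nor the whole block.* Start in that block with $e$ prescribed, and descend. This includes (a).

*Case 2: $e$ is the critical exit from $S$ to a tube $S'$ of level two.* Then $S$ has level three, so there is $y\in S-x$. Choose an upper edge $f$ of $B(S')$ at which $y$ is a child of $x$. It lies in no exit. Start in $B(S')$ with $f$ prescribed, and descend along $f$ using $y$.

*Case 3: $e$ is a critical exit to $V-q$, or $e$ is a stiff edge or the only edge of $B(V-q)$.* Put $W=V-x$. We need a tour of $B(V)\cong F(W)$ with two edges $g\subseteq F_q(W)$ and $f\subseteq F_y(W)$, where $y\neq q$ and $f$ is not stiff in $F(W-y)$. If $e$ is stiff, $g$ must also differ from the copy of $e$.

If $F_q(W)$ has codimension at least two, then $e$ is not stiff and Lemma 2.5 applies to any $g$. Otherwise choose a pair $\pi\subseteq W-q$, an element $y\in W-q$ outside $\pi$, and a tour through a non-stiff edge $f$ of $F_y(W)$. We find $g$ as follows.

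- If $F_q(W)$ has dimension at least two, it contains at least two edges of the tour. This suffices unless $e$ is stiff. In that case either $W$ is a tube, so $f\not\subseteq F_q(W)$, or $F_q(W)$ is the whole square $F(W)$. Either way $g$ exists.
- If $F_q(W)=F(W)$ is an edge, use its two copies.
- If $F_q(W)$ is an edge of the polygon $F(W)$, it suffices to choose $f\ne F_q(W)$. This is possible, because $F_q(W)\subseteq F_y(W)$ implies that $\{y\}$ is a component of $W$, and then $F_y(W)$ is the whole polygon.

Splice in $B(V-q)$ along $g$. If $e$ lies in this block, it stays on the cycle. Then descend along $f$. All later tubes of the descent miss $y$, so none is $V-q$.

*Case 4: $e$ is as in (c).* We choose an edge $f$ of $B(S)$ at $T$.

- At level at least two, take an upper edge lying in no exit. If $T$ is in an exit, this is the edge leaving it.
- Otherwise, if $S-x-y$ is not discrete, take an edge of $F_y(S-x)$ that is not stiff in $F(S-x-y)$.
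- Otherwise the two centers form the only pair in $S$. Since $x$ is not a center, they are $y$ and some $y'$. Let $f$ rotate $y$ and $y'$. Rotating $x$ with $y$ at one end and with $y'$ at the other gives adjacent trees of $B(\{x\})$. In both, the parent of $x$ has descendant set $S$.

In each situation $e$ is a side of the resulting 4-cycle. Start in $B(S)$ with $f$ prescribed and descend along $f$. The first splice puts $e$ on the cycle.

**Ascent.** Every visited block of level at least two now has the following property:

$(\ast)$ Its prescribed edge is not an exit to an unvisited block, and the edge used for descending from it, if any, lies in no exit.

Process the unvisited blocks $B(S')$ of level at least two in order of increasing $|S'|$, followed by the unvisited blocks $B(V-q)$ with $q$ regular. Each such tube covers a tube $S\ni x$ whose block is already visited and has dimension at least two.

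By $(\ast)$ and the disjointness of exits, the edges supplied by Lemma 2.4 for this exit are still on the cycle. In case (i), splice in $B(S')$ along $f$. Its prescribed edge is not critical, so $(\ast)$ holds.

In case (ii), regard each edge of the perfect matching as a tour of $K_2$ and splice it in separately. These edges are all the exits of $B(S')$, and each stays on the cycle once. When such an exit is needed later, we splice along it. Its image is not critical, because marked edges occur only in two-dimensional exits.

The edge $e$ is never deleted in these steps. In particular, a critical $e$ is an exit to a block visited at the start. So it is not used as a prescribed edge, for descending, or for ascending, and it lies on the cycle once its polygon is visited.

If $B(V)$ is still unvisited, then $x$ is good and has a regular tip $q$. The cycle has an edge other than $e$ in $B(V-q)$. Indeed, that tour has lost only one edge, and if it contains $e$, we are in Case 1 and it had at least four edges. Splice in $B(V)$ along such an edge.

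Finally, let $B(V-q)$ be unvisited, with $q$ irregular. Put $W=V-x$. Since $x$ is unobstructed, $W-q$ is a tube, so $F_q(W)$ has dimension $n-3\ge2$.

- If $W$ is a tube, then $F_q(W)$ is a facet and contains at least two edges of the tour of $B(V)$. Edges used for other blocks lie in faces $F_y(W)$ with $y\ne q$, which are disjoint from it. So only $e$ can be unavailable.
- Otherwise $F_q(W)=F(W)$ and $q$ is the only irregular tip. The tour has at least four edges, and at most two are unavailable.

In both cases we can splice in $B(V-q)$. All blocks are now visited. ∎

### 2.5 Choosing the element $x$.

We next show that good elements exist.

**Lemma 2.7.** *Let $q$ be irregular for $x$, and put $X=V-q$.*

(a) *The element $x$ has a neighbor in $X$.*

(b) *Every tube of size at most $n-2$ that contains $x$ and a pair avoiding $x$ also contains $q$.*

(c) *The set $X-x$ contains at most one pair. If it contains a pair $\pi$, then $X\setminus\pi$ is a tube, and so is $X-p'$ for some $p'\in\pi$.*

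*Proof.* Every proper subtube of $X$ containing $x$ lies in a tube $S=X-p'$ with center $x$. This gives (a) and (b).

By Lemma 2.1(a), $S$ has a tip $p\ne x$. Every pair in $X-x$ contains $p'$. If such a pair avoided $p$, its union with $S-p$ would be the tube $X-p$, contrary to (b). So the pair is $\{p,p'\}$, and $X\setminus\pi=S-p$. ∎

For each bad element $x$, fix an irregular tip $q$ as its *witness*. If $x$ is obstructed, choose $q$ so that $V-q-x$ is not a tube.

**Lemma 2.8.** *Let $x$ be bad with witness $q$, and let $\pi\subseteq V-q-x$ be a pair. Then no element of $\pi$ is bad with witness $q$.*

*Proof.* Suppose $p\in\pi$ is, and put $X=V-q$. By Lemma 2.7, the only pairs in $X$ are $\pi$ and a disjoint pair $\rho=\{x,x'\}$.

By Lemma 2.7(c) for $p$, one of $X-x$ and $X-x'$ is a tube. Lemma 2.7(b) for $x$ excludes $X-x'$. So $X-x$ is a tube, and by symmetry so is $X-p$. By the choice of witnesses, $x$ and $p$ are unobstructed. Being bad, they have no regular tips.

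Suppose $q$ has a neighbor $w$. By symmetry we may assume $w\notin\pi$. Then $V\setminus\pi$ is a tube, so $\pi=\{r,r'\}$ with $r$ a tip of $V$. This tip is irregular for $x$. By Lemma 2.7(b), every pair in $V\setminus\pi$ contains $x$, so $w=x$. The tube $V-r-x$ contains a pair, which can only be $\{q,r'\}$. Now $\{x,q,r'\}$ contradicts Lemma 2.7(b).

Thus $\pi$ and $\rho$ are the only pairs in $V$. No element of $\pi$ is a tip, as that would obstruct $x$. Likewise no element of $\rho$ is a tip. Take a tip $r\ne q$. By Lemma 2.7(c), $(V-r)\setminus\pi$ is a tube. Its union with $X-p$ is $V-p$, so $p$ is a tip, a contradiction. ∎

**Lemma 2.9.** *No three bad elements form a discrete set. Moreover, some element is good.*

*Proof.* Suppose $\{x_1,x_2,x_3\}$ is a discrete set of bad elements, with witnesses $q_1,q_2,q_3$. Let $\pi_i$ be the pair in $V-q_i-x_i$, or $\emptyset$ if there is none. Then $R_i=(V-q_i)\setminus\pi_i$ is a tube with center $x_i$. Let $\{i,j,k\}=\{1,2,3\}$. If $x_j\in R_i$, then $q_i$ is the only neighbor of $x_j$, and $q_j\neq q_i$ by Lemma 2.7(a).

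Suppose $x_j,x_k\in R_i$. Lemma 2.7(b), applied to the tube $\{x_j,q_i,x_k\}$, gives $q_j=x_k$ and $q_k=x_j$. Repeatedly delete tips other than $x_i$ from $R_i$ until just one of $x_j,x_k$ remains. The resulting tube contradicts Lemma 2.7(b) for that element.

As $x_j,x_k$ are not neighbors, they do not both lie in $\pi_i$, and we cannot have one in $R_i$ and the other equal to $q_i$. So we may name them so that $x_j\in\pi_i$ and $x_k\in R_i\cup\{q_i\}$. We claim that $q_k\notin\pi_i$.

- If $x_k\in R_i$, apply Lemma 2.7(b) to $R_i$.
- If $x_k=q_i$ has a neighbor in $R_i$, apply it to the tube $V\setminus\pi_i$.
- Otherwise, write $\pi_i=\{x_j,p\}$. Then $p$ is the only neighbor of both $x_j$ and $x_k$. Lemma 2.7(a) and (b) give $q_j=x_k=q_i$, contrary to Lemma 2.8.

Thus $\pi_i$ avoids $x_k$ and $q_k$, so $\pi_k=\pi_i$. The same reasoning, starting from $j$, shows that $\pi_j$ equals $\pi_i$ or $\pi_k$. Then $x_j\in\pi_j$, which is impossible. This proves the first statement.

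Now suppose all elements are bad, and let $x$ have witness $q$. The set $V-q-x$ contains at most one pair and no discrete triple. So $n=5$, and $V-q$ contains exactly two pairs, which are disjoint. Call them $\rho(x)\ni x$ and $\pi(x)$.

By Lemma 2.7(c), $\rho(x)\cup\{p\}$ is a tube for some $p\in\pi(x)$. Hence the witness of $p$ lies in $\rho(x)$. It follows that $\rho(p)=\pi(x)$, and that $q$ has a neighbor in $\rho(x)$ but none in $\pi(x)$. So another pair meets $\rho(x)$, while no other pair meets $\pi(x)$. The first conclusion applied to $p$ contradicts the second. ∎

### 2.6 Completing the induction.

One configuration on five elements is not covered by Lemma 2.6. For it we splice the faces $F_w(V)$ instead of blocks. Each edge of $F(V-w-s)$ has one copy in $F_w(V)$ and one in $F_s(V)$, and these copies are opposite sides of a 4-cycle.

**Lemma 2.10.** *Let $n=5$, let $q$ be an obstructed tip, and suppose $S=V-q$ has at most one center. Let $e\subseteq F_q(V)\cong F(S)$ be a root rotation of $S$ on elements $x,y$, with $S-x-y$ discrete. Then $e$ lies on a Hamilton cycle of $F(V)$.*

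*Proof.* Let $c$ be the witness of $q$.

*Case 1: $S-c$ is discrete.* Write $S=\{c,u,v,t\}$. Since $c$ is the only center, we may assume that $u$ and $v$ are neighbors of $c$. We find a tour of $F(S)$ through $e$ with an edge in each of $F_u(S)$, $F_v(S)$ and $F_t(S)$. For the tips of $S$, which include $t$, such an edge is supplied by (P4).

If neither $u$ nor $v$ is a tip, then $S-t$ is a module and $F(S)$ is a prism over the pentagon $F(S-t)$. The three root rotations of the pentagon cover its vertices. Deleting a suitable one gives a ladder through $e$, $F_u(S)$ and $F_v(S)$.

If $v$ is a tip and $u$ is not, write a tree as the sequence of elements chosen until the rest is discrete. Consider the Hamilton cycles
$$c,\ uc,\ uv,\ vu,\ vtu,\ tvu,\ tuv,\ tuc,\ tc,\ tvc,\ vtc,\ vc;$$
$$c,\ tc,\ tuc,\ uc,\ uv,\ tuv,\ tvu,\ tvc,\ vtc,\ vtu,\ vu,\ vc.$$
Both contain the edge $F_u(S)=\{uc,uv\}$. The edge $e$ is $\{uv,vu\}$ or is incident with the vertex $c$, so one of them contains $e$.

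Now splice in $F_u(V)$, $F_v(V)$ and $F_t(V)$. The tube $V-c$ has center $q$, so it has a tip $w\ne q$. The polygon $F(V-w-c)$ is a facet of $F_w(V)$ or all of it. So it still contains an edge of the cycle, along which we splice in $F_c(V)$.

*Case 2: $S-c$ contains a pair $\pi=\{p,p'\}$.* Let $a$ be the fifth element. By Lemma 2.7, $\{q,a\}$ and $\pi$ are the only pairs in $V-c$. Moreover $\{q,a,p\}$, say, is a tube, and $\pi\cup\{q\}$ is not. Since $q$ is obstructed, $\pi\cup\{a\}$ is not a tube either. Hence $\{q,a\}$ is a module of $V-c$, and $F(V-c)$ is a prism.

Let $\Lambda$ be its ladder obtained by deleting the root rotation of $p,p'$. Each face $F_w(V-c)$ is either an edge of $\Lambda$ or a square with three edges on $\Lambda$. Once $\Lambda$ is spliced in, we can therefore attach all unvisited faces $F_w(V)$ to it. It remains to reach $\Lambda$.

Suppose $S$ is not prime, so that $F(S)$ is a prism. The edge $F_c(S)$ is a flip of $\pi$. If it and $e$ were both rungs, then $\pi=\{x,y\}$ would be a module consisting of two centers. So they lie on a common ladder, and we splice in $\Lambda$ along $F_c(S)$.

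Suppose $S$ is prime. It has two tips and $c$ is not one, so some $w\in\pi$ is a tip of $S$. Take a tour through $e$ and splice in $F_w(V)$ using (P4). There are three possibilities.

- $V-w-c$ is a tube, as always holds for $w=p'$. By (P4), the cycle has two edges in the square $F_c(V-w)$. One of them has its copy on $\Lambda$.
- Otherwise $w=p$. If $\{q,a,c\}$ is a tube, splice in $F_{p'}(V)$ from $F_p(V)$ using (P4), and continue as in the first possibility.
- Otherwise no pair joins $\{q,a\}$ to $\{c,p'\}$. The tube $\{a,c,p'\}$ then contains the pair $\{c,p'\}$, which is a module of $V-p$. The edge $F_c(V-p)$ flips $\{q,a\}$ and so is not a rung of this prism. Splice in $F_p(V)$ using a ladder through both its prescribed edge and $F_c(V-p)$. Then splice in $\Lambda$ along the latter. ∎

**Theorem 2.11.** *In a flag nestohedron of dimension at least two, every edge lies on a Hamilton cycle.*

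*Proof.* We show by induction on $n=|V|$ that every edge $e$ lies on a tour. By (P1), (P3), Lemma 2.1(c) and Lemma 2.2, we may assume that $V$ is a prime tube. The cases $n\le3$ are immediate, and $n=4$ is Lemma 2.3. Let $n\ge5$.

If some good element is not rotated by $e$, apply Lemma 2.6(b). Otherwise, by Lemma 2.9, $e$ rotates a good element $x$ with some $y$, and all elements other than $x,y$ are bad. Let $S$ be the descendant set of $x$ at the end of $e$ where $x$ is the parent.

Lemma 2.6(c) applies unless $S$ has level at most one, $S-x-y$ is discrete, and $S$ has at most one center. In that situation Lemma 2.9 gives $|S|\le4$. So $n=5$ and $S=V-q$, where $q$ is the root at both ends of $e$. If $q$ is unobstructed, apply Lemma 2.6(a) with $q$ in place of $x$. If $q$ is obstructed, apply Lemma 2.10. ∎

## 3 Rotation Gray codes for general building sets.

A building set that is not flag can be simplified by removing a tube. Geometrically, this undoes the truncation of a face of codimension at least three, and such truncations preserve Hamiltonicity.

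Let $\Psi$ be a face of codimension $k$ of a simple polytope, lying on facets numbered $1,\dots,k$. Truncating $\Psi$ replaces its graph by $K_k\times\Psi$. The edge that left the $i$-th facet at a vertex $v$ of $\Psi$ is attached to $(i,v)$.

**Lemma 3.1.** *Truncating a face of codimension $k\ge3$ of a Hamiltonian simple polytope gives a Hamiltonian polytope.*

*Proof.* A Hamilton cycle meets $\Psi$ in disjoint paths. Let $v_1,\dots,v_m$ be one of them, entered by the edge numbered $i$ and left by the edge numbered $j$. Choose indices $i=i_0,i_1,\dots,i_m=j$ with consecutive indices distinct. For $m=1$ this is possible because $i\neq j$, and for $m\ge2$ because $k\ge3$. Replace each $v_t$ by a Hamilton path of its copy of $K_k$ from $i_{t-1}$ to $i_t$. ∎

**Theorem 3.2.** *Every nestohedron of dimension at least two is Hamiltonian. Equivalently, the forests of every building set with at least three forests admit a cyclic rotation Gray code.*

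*Proof.* We use induction on $|\mathcal B|$. By Lemma 2.2 we may assume that $V$ is a tube, and by Theorem 2.11 that $\mathcal B$ is not flag. Let $S$ be a minimal non-singleton tube that does not split, and let $M_1,\dots,M_k$ be its maximal proper subtubes.

If $M_1$ and $M_2$ intersected, then $S\setminus M_1\subseteq M_2$. A minimal subtube of $M_2$ containing $S\setminus M_1$ is a singleton or splits. Lemma 2.1 would then show that $S\setminus M_1$ is a tube, so that $S$ splits. Hence the $M_i$ partition $S$, and $k\ge3$.

If $S=V$, a tree consists of one tree on each $M_i$ together with a choice of the part containing the root. So
$$F(V)\cong K_k\times F(M_1)\times\dots\times F(M_k),$$
which is Hamiltonian by induction and Lemma 2.2.

Let $S\ne V$. Since $S$ is not the union of two intersecting proper subtubes, $\mathcal B\setminus\{S\}$ is a building set. Adding the tube $S$ back performs a stellar subdivision of the nested complex at $\{M_1,\dots,M_k\}$ [6, Section 4]. Dually, the nestohedron of $\mathcal B$ arises from that of $\mathcal B\setminus\{S\}$ by truncating the face of trees that contain all the $M_i$. This face has codimension $k$, so induction and Lemma 3.1 complete the proof. ∎

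## 4 Final remarks.

The construction is recursive, but it stores the tours of its blocks, and we make no claim about the time per forest. It would be interesting to generate these cycles with polynomial delay and polynomial space, given an oracle for components.

We also do not know whether an edge can be prescribed in every nestohedron that is not flag, since Lemma 3.1 does not control which edges are used. Finally, the simple generalized permutohedra form a natural next class on which to test Barnette's conjecture.

## References

[1] S. Backman, H. P. Hoang, and D. Poliakova, *Hamilton cycles on 2-associahedra via phase-switching edges*, arXiv:2612.03998, 2026.

[2] J. Bosák, *Hamiltonian lines in cubic graphs*, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, pp. 35–46.

[3] J. Cardinal, H. P. Hoang, A. Merino, O. Mička, and T. Mütze, *Combinatorial generation via permutation languages. V. Acyclic orientations*, SIAM J. Discrete Math., 37 (2023); arXiv:2212.03915.

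[4] J. Cardinal, A. Merino, and T. Mütze, *Combinatorial generation via permutation languages. IV. Elimination trees*, arXiv:2106.16204.

[5] R. L. Cummins, *Hamilton circuits in tree graphs*, IEEE Trans. Circuit Theory, 13 (1966), pp. 82–90.

[6] E. M. Feichtner and I. Müller, *On the topology of nested set complexes*, Proc. Amer. Math. Soc., 133 (2005), pp. 999–1006.

[7] E. M. Feichtner and B. Sturmfels, *Matroid polytopes, nested sets and Bergman fans*, Port. Math., 62 (2005), pp. 437–468.

[8] B. Grünbaum, *Polytopes, graphs, and complexes*, Bull. Amer. Math. Soc., 76 (1970), pp. 1131–1201.

[9] D. A. Holton and B. D. McKay, *The smallest non-Hamiltonian 3-connected cubic planar graphs have 38 vertices*, J. Combin. Theory Ser. B, 45 (1988), pp. 305–319.

[10] C. Holzmann and F. Harary, *On the tree graph of a matroid*, SIAM J. Appl. Math., 22 (1972), pp. 187–193.

[11] B. Liu, D. Wong, C.-T. Lam, and S.-K. Im, *Generating pivot Gray codes for spanning trees of complete graphs in constant amortized time*, arXiv:2510.22662, 2025.

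[12] J. M. Lucas, *The rotation graph of binary trees is Hamiltonian*, J. Algorithms, 8 (1987), pp. 503–535.

[13] T. Manneville and V. Pilaud, *Graph properties of graph associahedra*, Sém. Lothar. Combin., 73 (2015); arXiv:1409.8114.

[14] T. Mütze, *Combinatorial Gray codes — an updated survey*, Electron. J. Combin., DS26 (2023).

[15] G. Pineda-Villavicencio, *Connectivity, toughness, and hamiltonicity of simplicial polytopes*, arXiv:2610.12836, 2026.

[16] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not., (2009), pp. 1026–1106.

[17] W. T. Tutte, *On Hamiltonian circuits*, J. London Math. Soc., 21 (1946), pp. 98–101.

[18] A. Zelevinsky, *Nested complexes and their polyhedral realizations*, Pure Appl. Math. Q., 2 (2006), pp. 655–671.
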